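\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\Lw}{\mathfrak w}
\newcommand{\La}{\mathfrak a}
\newcommand{\Lb}{\mathfrak b}
\newcommand{\Lr}{\mathfrak r}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\G}{\mathbf G_2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

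\title{Minimal sections of orthogonal representations\\ are fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every minimal generalized section of an orthogonal
representation of a compact Lie group is the fixed point set of a
principal isotropy group of the largest group with the same orbits.
This answers a question of Gorodski, Olmos and Tojeiro.
In particular, a representation has nontrivial copolarity
if and only if it is orbit equivalent to an effective representation
with nontrivial principal isotropy groups.
Neither irreducibility nor connectedness is assumed.
\end{abstract}

\section{Introduction}

An orthogonal representation $(G,V)$ of a compact Lie group is
\emph{polar} if some subspace of $V$ meets all the orbits, and always
orthogonally. For connected $G$, Dadok~\cite{D} showed that the orbits
are then those of the isotropy representation of a symmetric space.
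So polarity has a group theoretic explanation, although the
group that provides it may be larger than $G$.

Gorodski, Olmos and Tojeiro~\cite{GOT} extended this circle of ideas to
all representations. Through each regular point $p\in V$ there passes a
smallest subspace $\Sigma$ that contains the normal space to the orbit at
each of its regular points. It is called the \emph{minimal section} through
$p$. The codimension of those normal spaces in $\Sigma$ is the
\emph{copolarity} of $(G,V)$. It vanishes exactly in the polar case, and
is said to be \emph{nontrivial} if $\Sigma\neq V$.

There is one general way to produce nontrivial copolarity. The
minimal section lies in the fixed point set of $G_p$, which is the
reduction of Luna and Richardson~\cite{LR}. Straume~\cite{S} observed that
one may do better by first replacing $G$ by its \emph{maximal group}
\[ \hat G=\{g\in\OG V: gx\in Gx\ \mbox{for all}\ x\in V\}. \]
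For instance, $\U n$ acts with trivial principal isotropy on the pairs
formed by a Hermitian matrix and a vector. Complex conjugation
preserves every orbit, so the real pairs contain a minimal section.
The first of the questions that close~\cite{GOT} asks whether this accounts
for everything:
\begin{quote}
\em
Is every minimal section the fixed point set of a principal
isotropy group of $\hat G$?
\end{quote}
We show that the answer is yes.

\begin{thm}\label{thm:main}
Let $(G,V)$ be an orthogonal representation of a compact Lie group
and let $p\in V$ be a regular point. Then the minimal section through $p$
is the fixed point set of $\hat G_p$.
\end{thm}

This says which representations have nontrivial copolarity,
and what the copolarity measures.

\begin{cor}\label{cor:copol}
The copolarity of $(G,V)$ equals $\dim N_{\hat G}(\hat G_p)/\hat G_p$.
It is nontrivial if and only if $(G,V)$ is orbit equivalent to an effective
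representation with nontrivial principal isotropy groups.
\end{cor}

The second assertion is one of the converse implications asked for by
Gorodski and Lytchak in~\cite[\S1.4]{GL1}. The theorem also says that the
invariants of a maximal group generate its equivariant vector fields.

\begin{cor}\label{cor:trees}
Let $\mathcal T$ be the smallest vector space of maps $V\to V$ that
contains the identity and contains
$x\mapsto d^r(\nabla f)_x(F_1(x),\ldots,F_r(x))$
whenever $f$ is an invariant polynomial, $r\geq0$ and
$F_1,\ldots,F_r\in\mathcal T$. Then every $\hat G$-equivariant polynomial map
$V\to V$ is a linear combination of elements of $\mathcal T$ with invariant
rational functions as coefficients.
\end{cor}

Some remarks on earlier work are in order. The evidence for
Theorem~\ref{thm:main} has come from families in which the reductions were
computed explicitly. These include the representations of cohomogeneity
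three~\cite{S}, the irreducible ones of low copolarity~\cite{GOT,GL1},
multiples of the vector representations of the classical groups~\cite{M},
and the irreducible representations of simple groups~\cite[\S1.3]{GKW}.
Reducible representations of copolarity one and two are studied
in~\cite{PP}. Our proof does not classify the representations of nontrivial
copolarity. It does use four known lists: the transitive actions on spheres,
the polar representations, the representations of cohomogeneity three, and the
irreducible representations of small Dynkin index.

The idea is the following. Suppose that $G=\hat G$, put $H=G_p$, and let
$D$ be the orthogonal complement of $\Sigma$ in $V^H$. To show that $D=0$ it
suffices to find an orthogonal map that preserves all orbits, fixes $\Sigma$,
and is $-1$ on $D$, for such a map must lie in $H$. The natural candidate is
the reflection in $D^\perp$. A Jacobi field argument, modeled on the one in
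\cite{GOT} and on Wilking's isotropy lemma~\cite{W}, shows that this
candidate can be tested in slice representations of cohomogeneity two and
three. It passes the test unless the orbit space has a boundary face of a
special kind. Such a face forces a simple factor of $G$ to act with index
smaller than that of its adjoint representation, as in the method of Andreev,
Vinberg and \`Elashvili~\cite{AVE}, and these factors can be treated directly.

The paper is organized as follows. Section~\ref{sec:walls} develops the
local theory. In Section~\ref{sec:refl} we give the criterion for the
reflection to preserve the orbits (Theorem~\ref{thm:refl}). In
Section~\ref{sec:bad} we trace the obstructions to simple factors
(Proposition~\ref{prop:bad}). The theorem and its corollaries are proved in
Section~\ref{sec:proof}.

\section{Walls and corners}\label{sec:walls}

In this section we show how the action of an isotropy group on $V$ is
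controlled by slice representations of small cohomogeneity
(Lemma~\ref{lem:iso}). The group $G$ may be disconnected and may act with a
kernel. We fix an invariant inner product on its Lie algebra $\Lg$.

\subsection{Admissible subspaces}

For $x\in V$, let $\nu_x$ be the normal space to $Gx$ at $x$, and let $S_x$
be the orthogonal complement of $\nu_x^{G_x}$ in $\nu_x$. As $G_x$-modules,
\begin{equation}\label{eq:slice}
V\cong\Lg/\Lg_x\oplus S_x\oplus(\mbox{trivial}).
\end{equation}
Hence $S_x$ depends up to isomorphism only on $G_x$.

The gradients of the invariant polynomials span $\nu_x^{G_x}$. So the regular
set is Zariski open, and the minimal section through $p$ is the smallest
subspace $\Sigma\ni p$ such that
\begin{enumerate}
\item[(A1)] $\nabla f(\Sigma)\subset\Sigma$ for every invariant polynomial $f$.
\end{enumerate}
A subspace with this property is preserved by the Hessians of invariants at
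its points, and in particular by the orthogonal projections onto invariant
subspaces. If it contains a regular point, it meets every $G^0$-orbit.
We call $\Sigma$ \emph{admissible} if it contains a regular point and
satisfies (A1) and the following two conditions:
\begin{enumerate}
\item[(A2)] all regular points of $\Sigma$ have the same isotropy group $H$;
\item[(A3)] $\Lg=\Ln+\Lm$, where $\Ln=\{X:X\Sigma\subset\Sigma\}$ and
$\Lm=\{X:X\Sigma\perp\Sigma\}$.
\end{enumerate}
Minimal sections are admissible (\cite[\S3.2 and \S5]{GOT}; see also
\cite[Theorem~1]{M}). Until the end of Section~\ref{sec:bad}, $\Sigma$ is any
admissible subspace. Its stabilizer $N$ has Lie algebra $\Ln$ and normalizes
$H$. We have $\Ln\cap\Lm=\Lh$, and for regular $p\in\Sigma$,
\[ \Sigma^\perp=\Lm p,\qquad D:=V^H\cap\Sigma^\perp=\Lm^Hp. \]

\begin{lem}\label{lem:slice}
Let $x\in\Sigma$. Then $\Sigma\cap\nu_x$ is admissible for $(G_x,\nu_x)$,
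with the same group $H$ and with $\Ln\cap\Lg_x$, $\Lm\cap\Lg_x$ in place of
$\Ln$, $\Lm$. It contains $\nu_x^{G_x}$.
\end{lem}

\Pf By (A3) we have $\Sigma=\Ln x\oplus(\Sigma\cap\nu_x)$ and
$\Lg_x=(\Ln\cap\Lg_x)+(\Lm\cap\Lg_x)$. By the first formula, every point of
$\Sigma$ near $x$ is $N$-conjugate to $x+v$ for a small
$v\in\Sigma\cap\nu_x$. So $\Sigma\cap\nu_x$ contains $G_x$-regular vectors,
and their isotropy group is $H$. For $v\in\nu_x$ and small $t>0$ we have
$G_{x+tv}=(G_x)_v$, and $\Lg(x+tv)$ tends to $\Lg x\oplus\Lg_xv$ as $t\to0$.
Therefore
\begin{equation}\label{eq:limit}
\nu_x\cap(\Lg_xv)^\perp=\lim_{t\to0}\nu_{x+tv}.
\end{equation}
This gives (A1). The second formula gives (A3) and the assertion about $\Ln$
and $\Lm$. The last assertion is (A1) for linear invariants. \EPf

A \emph{descendant} of $(G,V,\Sigma)$ is a triple $(G',V',\Sigma')$ obtained
by passing one or more times to $(G_x,S_x,\Sigma\cap S_x)$ with $x\in\Sigma$.
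By the slice theorem, the isotropy group of a point of $\Sigma'$ is also the
isotropy group of a point of $\Sigma$, and the modules $S_x$ at these two
points are isomorphic.

\subsection{Walls}

We call $K=G_q$, with $q\in\Sigma$, a \emph{wall} if $S=S_q$ is nonzero and
$K$ is transitive on its unit sphere. Walls correspond to the strata of
codimension one in $V/G$. A nonzero $v\in S\cap\Sigma$ has isotropy group
$H$ in $K$, and $S=\R v\oplus\Lk v$. Put
\[ \alpha(K)=\dim(S\cap\Sigma)=1+\dim(\Lk\cap\Ln)/\Lh,\qquad
\beta(K)=\dim S^H=1+\dim(\Lk/\Lh)^H. \]
The group $N_K(H)/H$ is simply transitive on the unit sphere of $S^H$, so it
is $S^0$, $S^1$ or $S^3$. Hence $\alpha(K)\leq\beta(K)$ and both numbers
belong to $\{1,2,4\}$. We say that $K$ is
\begin{itemize}
\item \emph{deficient} if $\alpha(K)<\beta(K)$;
\item \emph{bad} if $\dim S\geq3$, $\beta(K)\geq2$ and $\alpha(K)\leq2$.
\end{itemize}
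A wall of a descendant is a wall of $(G,V,\Sigma)$, with the same values of
$\alpha$, $\beta$ and $\dim S$.

\begin{lem}\label{lem:iso}
Let $q\in\Sigma$ be arbitrary, let $K=G_q$, and let $c$ be the cohomogeneity of
$(K,S_q)$. Let $A$ be the span of the spaces $S_x$ with $x\in\Sigma$ and
$G_x=K$. Then every irreducible $K$-submodule of $(V^K\oplus A)^\perp$ occurs
in $\Lg'/\Lk$, for some descendant $(G',V',\Sigma')$ of cohomogeneity $c+1$
in which $K$ is the isotropy group of a point of $\Sigma'$.
\end{lem}

\Pf We may assume $V^G=0$. We use induction on the cohomogeneity of $(G,V)$,
which is $c+\dim\nu_q^K$. If $\nu_q^K=0$, then $q=0$ and $A=V$. If
$\dim\nu_q^K=1$, then $(G,V,\Sigma)$ itself is the required descendant,
because $(V^K\oplus A)^\perp\subset\Lg q$.

Otherwise $q\neq0$, and we choose $\xi\in\nu_q^K$ independent of $q$. For
$|t|<\epsilon$ the point $\gamma(t)=q+t\xi\in\Sigma$ has isotropy group $K$.
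Therefore
\[ P:=\bigcap_{|t|<\epsilon}\Lg\gamma(t)\supset(V^K\oplus A)^\perp. \]
Let $u\in P$ and write $u=Y_t\gamma(t)$ with $Y_t\in\Lg$. For $t\neq0$ we have
$Y_0\xi=t^{-1}(Y_0-Y_t)\gamma(t)$, so $Y_0\xi\in P$ by continuity. Since
$\Lk\xi=0$, the rule $B(Yq)=Y\xi$ defines an endomorphism $B$ of $P$. It is
symmetric, because
\[ \langle Y\xi,Y'q\rangle-\langle Yq,Y'\xi\rangle
=-\langle\xi,[Y,Y']q\rangle=0. \]
If $Yq$ is an eigenvector with eigenvalue $\lambda$, then $Y$ annihilates
$y=\xi-\lambda q$. As $q\in\nu_y$, it follows that $Yq\in\nu_y$.

Thus $V$ is spanned by $V^K\oplus A$ and the spaces $\nu_y$ for finitely many
nonzero $y\in\Sigma$ with $q\in\nu_y$ and $(G_y)_q=K$. By~(\ref{eq:limit}),
the analogue of $V^K\oplus A$ for $(G_y,\nu_y)$ is contained in
$V^K\oplus A$. The induction hypothesis applies to each $(G_y,S_y)$, since
$y$ is a fixed vector of $\nu_y$. \EPf

\begin{lem}\label{lem:span}
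The space $\Lm$ is spanned by $\Lh$ and the spaces $\Lk\cap\Lm$, where $K$
runs over the walls. The space $\Lm^H$ is spanned by $\Lh^H$ and the spaces
$(\Lk\cap\Lm)^H$, where $K$ runs over the deficient walls.
\end{lem}

\Pf We again assume $V^G=0$ and use induction on the cohomogeneity. If it is
one, $G$ is a wall. If it is larger, apply the preceding construction to a
regular point $q=p$. The operator $B$ preserves $\Sigma^\perp=\Lm p\subset P$.
Its eigenvectors show that $\Lm$ is spanned by spaces $\Lm\cap\Lg_y$ with
$0\neq y\in\Sigma$, and the induction hypothesis applies to these.
For the second assertion, average over $H$ and note that
$(\Lk\cap\Lm)^H\subset\Lh$ if $K$ is not deficient. \EPf

\begin{lem}\label{lem:sphere}
Let $K=G_q$ be a wall with $\dim S_q\geq2$, and let $U$ be an invariant
subspace on whose unit sphere $G$ is transitive. If $S_x\subset U$ for all
$x\in\Sigma$ with $G_x=K$, then $S_q=U$.
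\end{lem}

\Pf For such $x$ we have $\dim(\nu_x\cap U)\geq2$, which forces $x\perp U$.
This applies to all points of $\nu_q^K$ near $q$. Hence $U\subset\nu_q$ and
$U\perp\nu_q^K$. \EPf

\subsection{Corners}\label{subsec:corners}

Let $K$ be a wall with $\dim S\geq2$. A \emph{corner} of $K$ is a descendant
$(G',V',\Sigma')$ of cohomogeneity two with a point $q'\in\Sigma'$ whose
isotropy group is $K$. We identify $S$ with $S_{q'}$ and fix a nonzero
$v\in S\cap\Sigma'$. The corner is polar, and $q'$ and $v$ span a section.

The corner is \emph{reducible} if $(G')^0$ acts reducibly. Then
$V'=S\oplus S'$ with $q'\in S'$, both summands are $(G')^0$-invariant, and
$\Lg'/\Lk$ is the complement of $\R q'$ in $S'$. If $\dim S'\geq2$, then
$K'=G'_v$ is a wall acting transitively on the unit sphere of $S'$. We call
it the \emph{opposite wall}.

In an \emph{irreducible} corner, $(G')^0$ acts as the isotropy group of an
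irreducible symmetric space of rank two, or as one of the orbit equivalent
subgroups $\SO2\times\G$, $\SO2\times\Spin7$, $\SU2\times\SU n$, $\SU5$,
$\Spin{10}$ \cite{D,EH}. We read off two facts from this list.
\begin{enumerate}
\item[(F1)] If $\dim S\geq3$ and $\beta(K)\geq2$, then the simple ideal of
$\Lk$ acting on $S$ is embedded in $\Lg'$ as the standard
$\mathfrak{su}(n-1)\subset\mathfrak{su}(n)$,
$\mathfrak{su}(3)\subset\mathfrak{su}(5)$,
$\mathfrak{su}(5)\subset\mathfrak{so}(10)$ or
$\mathfrak{su}(3)\subset\Lg_2$.
\item[(F2)] If $\dim S=\beta(K)=2$, then $V'=\R^2\otimes\R^n$ with $n\geq3$,
and $(G')^0$ has the orbits of $\SO2\times\SO n$. The principal isotropy
group of $(G')^0$ has fixed point set $\R^2\otimes\R^2=S\oplus sS$, and
$q'\in sS$. Here $s\in(G')^0$ induces the reflection of the section in a
singular line at angle $\pi/4$ to $q'$.
\end{enumerate}
In (F2) the element $s$ normalizes $H$, and $H$ fixes $S$. Hence
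$(V')^H=S\oplus sS$, and $N_{G'}(H)^0$ acts on this space as a
two-dimensional torus. We need one more fact.
\begin{enumerate}
\item[(F3)] If a representation of cohomogeneity three has $(G',V')$ as in
(F2) as the nontrivial part of a slice representation, then it is polar.
\end{enumerate}
Indeed, the nonpolar representations of connected groups with cohomogeneity
three were classified by Straume~\cite{S}. The reducible ones are orbit
equivalent to circle actions on $\C\oplus\C$ or to actions on
$\mathbf F^n\oplus\mathbf F^n$ or $\mathbf F^2\oplus(\mathbf F\oplus\R)$, for
a division algebra $\mathbf F$, and their slices of cohomogeneity two are
reducible. The irreducible ones are $\SO2\times\Spin9$ on $2\R^{16}$, and
$\U2\times\SP m$ and $\SU2\times\SP m$ on $2\Q^m$. The spherical orbit spaces
of $\Spin9$ and $\SP m$ here are a quarter of $S^3(\frac12)$ and a half of
$S^5(\frac12)$ \cite[Table~1]{GL2}. The remaining factors act on these as
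$\SO2$, $\SO2\times\SO3$ and the irreducible $\SO3\subset\SO5$. The quotients
are triangles with angles $\pi/2$ or $\pi/3$, whereas $V'$ would give an angle
of at most $\pi/4$.

\section{The reflection}\label{sec:refl}

Let $\sigma$ be the orthogonal map which is $-1$ on $D$ and $+1$ on
$D^\perp$. In this section we prove:

\begin{thm}\label{thm:refl}
Suppose that there is no bad wall and that $N^0$ fixes no nonzero vector of
$\Sigma$. Then $\sigma$ normalizes the image of $G^0$ in $\OG V$ and
preserves every $G^0$-orbit.
\end{thm}

Assume these hypotheses and let $K=G_q$ be a deficient wall. As $K$ is not
bad, $\dim S=\beta(K)=2$ and $\alpha(K)=1$. Thus $\Lk=\Lh\oplus\R X$ with
$X\perp\Lh$ and $X\in\Lm^H$. We normalize $X$ so that $X^2=-1$ on $S$.

\begin{lem}\label{lem:red}
In a reducible corner of $K$, the element $X$ vanishes on $S'$.
\end{lem}

\Pf Since $Xq'=0$, we may assume $\dim S'\geq3$. The Lie algebra $\Lk'$ of
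the opposite wall is the kernel of $\Lg'\to\mathfrak{so}(S)$, an ideal of
codimension one. Write $X=X'+Z$ with $X'\in\Lk'$ and $Z\perp\Lk'$. Both terms
are fixed by $H$, and $Z$ is central in $\Lg'$.

We claim that $X'q'=0$. As $K'$ is not bad, $\beta(K')=1$ or $\alpha(K')=4$.
In the first case the claim holds because $X'q'$ is fixed by $H$ and
orthogonal to $q'$. In the second case $(S')^H\subset\Sigma'$. The element
$X\in\Lm^H$ preserves this space, so it vanishes there. Hence $X'=-Z$ on
$(S')^H$, and the image of $X'$ in the Lie algebra of $N_{K'}(H)/H=S^3$ is
central. So that image is zero, and the claim follows.

Now $X'\in\Lh$, so $|X'|^2=\langle X,X'\rangle=0$. Thus $X=Z$ commutes with a
group that is transitive on the unit sphere of $S'$, and it annihilates $q'$.
\EPf

\begin{lem}\label{lem:irred}
The wall $K$ has no irreducible corner.
\end{lem}

\Pf Let $(G',V',\Sigma')$ be one, and take $s$ as in (F2). The group
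$M=N_G(H)^0$ acts on $V^H$ with Lie algebra
$\Lw\subset\mathfrak{so}(V^H)$, and $\Sigma$ is admissible for this action.
Let $X_1$, $X_2\in\Lw$ be the images of $X$ and $\mathrm{Ad}_sX$. They commute
and span the isotropy algebra $\Lw_y$ at a point $y\in\Sigma$ with $G_y=G'$.
On $(V')^H$ we have $X_1X_2=0$.

We first show that $X_1X_2=0$ on all of $V^H$. Suppose not, and apply
Lemma~\ref{lem:iso} to $y$. The space $A$ is then a sum of copies of $V'$.
So there is a descendant $(G'',V'',\Sigma'')$ of cohomogeneity three, with a
point $y''\in\Sigma''$ of isotropy group $G'$, such that $X_1X_2\neq0$ on
$(V'')^H$. It is polar by (F3). The action of $N_{G''}(H)^0$ on $(V'')^H$ is
then polar, with trivial principal isotropy modulo its kernel.
By~\cite[Lemma~2.3]{GL2}, such an action is orbit equivalent to a product of
copies of $(1,\R)$, $(\U1,\C)$ and $(\SP1,\Q)$. There are three factors, and
the slice at $y''$ shows that two of them form $(V')^H$ and that $y''$ lies in
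the third one, $U$. As $X_1$ annihilates $y''$ but not $U$, we have
$\dim U=4$. Take a section of the polar representation $(G'',V'')$ inside
$\Sigma''$. A generic point of its hyperplane orthogonal to $U$ gives a wall
with $S^H=U$. This wall is not bad, so $U\subset\Sigma''$. But $X\in\Lm$
preserves $U$, so $X_1U=0$. This is a contradiction.

Since $\Lw/\Lw_y$ embeds in $V^H$, we also have
$\mathrm{ad}_{X_1}\mathrm{ad}_{X_2}=0$ on $\Lw$. Let $\Lw_i$ be the ideal
generated by $X_i$. It is generated as a Lie algebra by $X_i$ and
$[X_i,\Lw]$, so $X_2$ commutes with $\Lw_1$. The space $X_2V^H$ is therefore
$\Lw_1$-invariant. It is annihilated by $X_1$, and hence by $\Lw_1$. It
follows that the $M$-invariant subspaces $U_i=\Lw_iV^H$ are orthogonal.
They are interchanged by $s$.

The singular line fixed by $s$ in (F2) defines a wall $G_z\ni s$,
$z\in\Sigma$, with $\beta(G_z)=1$. So $s$ acts as a reflection in a hyperplane
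on $\nu_z^H$, which is the normal space to $Mz$ in $V^H$. Let $z_i$ be the
component of $z$ in $U_i$. The normal spaces to $Mz_i$ in $U_i$ lie in
$\nu_z^H$ and are interchanged by $s$, so they are lines. Thus $M$ is
transitive on the unit sphere of $U_1$. Since $X_1V^H\subset U_1$,
Lemma~\ref{lem:sphere} applies to $(M,V^H)$ and gives $U_1=S_q$. Then
$\Sigma\cap U_1$ is a line preserved by $N^0$, contrary to the hypothesis.
\EPf

\textit{Proof of Theorem~\ref{thm:refl}.}
Let $K$ and $X$ be as above, and let $A$ be as in Lemma~\ref{lem:iso}. By that
lemma and the last two, $X$ vanishes on $A^\perp$. Each space $S_x$ spanning
$A$ is the sum of a line in $\Sigma$ and a line in $D$, and $X$ interchanges
these lines. Hence $\sigma X\sigma=-X$ on $V$, and $X$ vanishes on
$(V^H)^\perp$.

Let $\mathfrak q$ be the sum of the nontrivial irreducible $H$-submodules of
$\Lh^\perp\subset\Lg$. Then $\Lg=\Lh+\Lg^H+\mathfrak q$. By (A3) and
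Lemma~\ref{lem:span}, $\Lg$ is spanned by $\Ln$, $\mathfrak q$ and the
elements $X$ attached to the deficient walls. The elements of $\Ln$ preserve
$\Sigma$ and $V^H$, so they commute with $\sigma$.

Let $Y\in\mathfrak q$. It maps $V^H$ into $(V^H)^\perp$, so $XY=0$ on $V^H$.
In particular $[X,Y]q=0$. Since $X$ is fixed by $H$, we get
$[X,Y]\in\Lk\cap\mathfrak q=0$. Therefore $YX\Sigma=XY\Sigma=0$. The spaces
$X\Sigma$ span $D$, so $YD=0$ and $Y$ commutes with $\sigma$.

Thus $\sigma$ normalizes the image of $G^0$. It fixes $\Sigma$, which meets
every $G^0$-orbit, so it preserves each of these orbits. \EPf

\section{Bad walls}\label{sec:bad}

In this section we show that bad walls come from a short list of simple
factors of $G$.

\subsection{The excess of a simple factor}

For a subalgebra $\Lr\cong\mathfrak{su}(2)$ with coroot $h$ and a real
$\Lr$-module $U$, put $j_{\Lr}(U)=\frac12\mathrm{tr}(h^2|U\otimes\C)$. Call
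$U$ \emph{small} if it is a sum of trivial modules and copies of $\Q$. For a
simple Lie algebra $\Lg_1$ we write $j=j_{\Lr}$, where $\Lr$ belongs to a long
root. Then $j(\Lg_1)=2h^\vee(\Lg_1)$ is twice the dual Coxeter number. The
subalgebras $\Lr$ belonging to long roots are exactly those for which
$\Lg_1/\Lr$ is small. The \emph{excess} of a simple ideal $\Lg_1\subset\Lg$
is $j(V)-2h^\vee(\Lg_1)$.

Let $K$ be a bad wall. By the list of transitive actions on
spheres~\cite[7.13]{Be}, $K^0$ acts on $S$ as $\SU n$, $\U n$, $\SP n$ or
$\SP n\U1$. So a unique simple ideal $\Lk_s$ of $\Lk$ acts nontrivially on
$S$, and its group $K_s$ is transitive on the unit sphere.

\begin{prop}\label{prop:bad}
If there is a bad wall, then there is one for which $\Lk_s$ lies in a simple
ideal of $\Lg$ with excess $2-2h^\vee(\Lk_s)<0$.
\end{prop}

\Pf Let $\Lr\subset\Lk_s$ belong to a long root, and choose the bad wall $K$
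so that $j_{\Lr}(V)$ is minimal. We claim that $\Lg'/\Lk$ is a small
$\Lr$-module for every corner of $K$. For irreducible corners this follows
from (F1).

Suppose that it fails in a reducible corner. Then $\Lk_s$ maps onto a simple
ideal of the isotropy algebra of a transitive action on the unit sphere of
$S'$. By the same list, the only possibility is that $S'=\Q^m$ with $m\geq1$,
that $\Lg'$ acts on it through ideals $\La\cong\mathfrak{sp}(m)$ and
$\Lb\cong\mathfrak{sp}(1)$, and that $\Lk_s$ acts as the diagonal
$\mathfrak{sp}(1)$. In particular $S=\Q$ and $\Lk=\Lk_s\oplus\Lh$.

The kernel of $\Lg'$ on $S'$ is an ideal of $\Lk$, so it commutes with
$\Lk_s$. Hence $\Lk_s\subset\La\oplus\Lb$. Since $\Lk_s$ acts on $S$ by left
multiplications, exactly one of $\La$ and $\Lb$ acts nontrivially on $S$. It
is $\Lb$ if $m\geq2$, and we may suppose so if $m=1$. Then $H$ normalizes both
ideals, and $\La$ lies in the Lie algebra of the opposite wall $K'$.

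The $H$-modules $\Lb q'$, $\Lb$ and $\Lk_s$ are isomorphic, so
$\beta(K')\geq\beta(K)\geq2$. Suppose that $\alpha(K')=4$. As
$\Lh\supset\mathfrak{sp}(m-1)$, we then have
$(S')^H=\R q'\oplus\Lb q'\subset\Sigma'$. But $\alpha(K)\leq2$, so
$\Lk_s\cap\Lm$ has a nonzero element, and this element preserves $\Lb q'$ and
acts nontrivially on it. This is impossible. Hence $K'$ is bad, with
$\Lk'_s=\La$. The projection $\Lr'$ of $\Lr$ to $\La$ belongs to a long root.
Since $\La$ and $\Lb$ are orthogonal for the trace form of $V$, we have
$j_{\Lr}(V)=j_{\Lr'}(V)+j_{\Lb}(V)>j_{\Lr'}(V)$. This contradicts the choice
of $K$ and proves the claim.

The $\Lr$-module $S$ is small, so $V$ is small by Lemma~\ref{lem:iso}.
By~(\ref{eq:slice}), $\Lg/\Lk$ is small, and hence so is $\Lg/\Lr$. Therefore
$\Lr$ lies in a single simple ideal $\Lg_1$ and belongs to a long root of it.
Then $\Lk_s\subset\Lg_1$, and~(\ref{eq:slice}) gives
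$j(V)=2h^\vee(\Lg_1)-2h^\vee(\Lk_s)+2$. \EPf

\subsection{Factors of negative excess}

Let $G_1$ be a simple factor of $G^0$ with negative excess, and let
$V_1\neq0$ be the orthogonal complement of its fixed point set. The
irreducible real representations with $0<j<2h^\vee$ are the following
(see the table of indices in~\cite{AVE}):
\begin{itemize}
\item the vector representations of $\SO n$ ($n\geq5$), $\SU n$, $\SP n$ and
$\G$, and the spin representations $\R^8$ of $\Spin7$ and $\R^8_\pm$ of
$\Spin8$, all with $j=2$;
\item $\Lambda^2\C^n$ for $\SU n$, with $j=2n-4$, and the real form
$\Lambda^2_0$ of $\Lambda^2_0\C^{2n}$ for $\SP n$, with $j=2n-2$;
\item the spin representations $\R^{16}$, $\C^{16}$, $\Q^{16}$, $\Q^{16}$ of
$\Spin9,\ldots,\Spin{12}$, with $j=4$, $8$, $16$, $16$;
\item $\R^{26}$, $\C^{27}$, $\Q^{28}$ for $\mathbf F_4$, $\mathbf E_6$,
$\mathbf E_7$, with $j=6$, $12$, $24$.
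\end{itemize}
The number $2h^\vee$ is $2n-4$, $2n$, $2n+2$ for $\SO n$, $\SU n$, $\SP n$,
and $8$, $18$, $24$, $36$ for $\G$, $\mathbf F_4$, $\mathbf E_6$,
$\mathbf E_7$. Since $j$ is additive, $(G_1,V_1)$ belongs, up to
automorphisms, to one of the following five classes.
\begin{enumerate}
\item[(I)] The polar representations: those transitive on the unit sphere,
$\Lambda^2\C^{2k+1}$, $\Lambda^2_0$, $\C^{16}$ and $\R^{26}$. Also the
following, which have the orbits of a larger group $\SO m$ or
$\SO m\times\SO8$ not normalizing $G_1$: $\G$ on $2\R^7$; $\SU4$ on
$\R^6\oplus\C^4$; $\Spin7$ on $2\R^8$, $3\R^8$, $\R^7\oplus\R^8$ and
$2\R^7\oplus\R^8$; $\Spin8$ on $a\R^8\oplus\R^8_+$ with $1\leq a\leq3$.
\item[(II)] $\SP n$ on $k\Q^n$ with $2\leq k\leq n$; $\SU4$ on
$\R^6\oplus2\C^4$.
\item[(III)] $\G$ on $3\R^7$; $\Spin7$ on $a\R^7\oplus b\R^8$ with $a+b=4$,
$b\geq1$; $\Spin8$ on five eight-dimensional summands, not all equivalent;
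$\Spin9$ on $a\R^9\oplus b\R^{16}$ with $a+2b=6$, $b\geq1$; $\Spin{10}$ on
$3\R^{10}\oplus\C^{16}$; $\Spin{11}$ on $\Q^{16}$; $\Spin{12}$ on
$\R^{12}\oplus\Q^{16}$.
\item[(IV)] The representations in Table~1.
\item[(V)] The representations in Table~2.
\end{enumerate}

In class (III) the excess is $-2$, and there is a point of $V_1$ with
isotropy algebra $\Lg_2$ whose slice is $3\R^7$ up to a trivial summand. One
reaches it by repeatedly taking the slice at a vector of $\R^n$ or at a spinor
with isotropy $\Spin7$ or $\G$. For example, $3\R^{16}$ and the spin
representation of $\Spin{11}$ lead to $\Spin7$ acting on $2\R^7\oplus2\R^8$
and on $3\R^7\oplus\R^8$. Long roots remain long at each step.

In the tables, $G_1^+$ is the largest connected subgroup of $\OG{V_1}$ that
normalizes $G_1$ and has the same orbits. It is $G_1\cdot\U1$ in the rows of
Table~2 with $G_1=\SU n$, it is $G_1\cdot\SP1$ in the second row of Table~1,
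and otherwise it is $G_1$. We denote a principal isotropy group of $G_1^+$ by
$H_1$, and the identity component of $N_{G_1^+}(H_1)/H_1$ by $W_1$. Groups are
given up to local isomorphism. The group $H_1$ is found by taking successive
slices (compare \cite[Table~1]{GKW} for the irreducible cases). In the spin
rows of Table~2, the last two columns come from restricting to
$\Spin{n-4}\cdot\Spin4$ or $\Spin{n-6}\cdot\Spin6$.

{\small
\[ \begin{array}{|c|c|c|c|c|}
\hline
G_1&V_1&H_1&W_1&V_1^{H_1}\\
\hline
\SO n&k\R^n,\ 2\leq k\leq n-3&\SO{n-k}&\SO k&k\R^k\\
\SP n&\Lambda^2_0\oplus\Q^n,\ n\geq2&\SP1&\SO n&S^2_0\R^n\oplus\R^n\\
\SU{2k}&\Lambda^2\C^{2k},\ k\geq3&\SU2^k&T^{k-1}&\C^k\\
\Spin8&\R^8\oplus\R^8_+\oplus\R^8_-&\SU3&T^2&\C^3\\
\mathbf E_6&\C^{27}&\Spin8&T^2&\C^3\\
\Spin9&\R^9\oplus\R^{16}&\G&\U1&\C\oplus\C\\
\Spin{12}&\Q^{16}&\SU2^3&\SU2^3&\C^2\otimes\C^2\otimes\C^2\\
\mathbf E_7&\Q^{28}&\Spin8&\SU2^3&\C^2\otimes\C^2\otimes\C^2\\
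\mathbf F_4&2\R^{26}&\SU3&\SU3&2\,\mathfrak{su}(3)\\
\hline
\end{array}\]
\begin{center}
Table 1. Here $T^{k-1}$ acts as the maximal torus of $\SU k$.
\end{center}

\[ \begin{array}{|r|c|c|c|c|c|}
\hline
&G_1&V_1&H_1&W_1&V_1^{H_1}\\
\hline
1&\SU n&k\C^n,\ 3\leq k<n&\U{n-k}&\U k&k\C^k\\
2&\SU n&\Lambda^2\C^n\oplus\C^n,\ n\geq5&\U1&\U l\times\SU k&
 (\C^l\otimes\C^k)\oplus\C^l\\
3&\Spin7&\R^7\oplus2\R^8&\SU2&\SU2^2&\R^3\oplus2\R^4\\
4&\Spin8&2\R^8\oplus2\R^8_+&\SU2&\SU2^3&2\R^4\oplus2\R^4_+\\
5&\Spin8&2\R^8\oplus\R^8_+\oplus\R^8_-&\SU2&\SU2^3&
 2\R^4\oplus\R^4_+\oplus\R^4_-\\
6&\Spin9&3\R^9\oplus\R^{16}&\SU2&\SP2\times\SP1&3\R^5\oplus\R^8\\
7&\Spin9&\R^9\oplus2\R^{16}&\SU2&\SP2\times\SP1&\R^5\oplus2\R^8\\
8&\Spin{10}&2\R^{10}\oplus\C^{16}&\SU2&\SU4\times\SU2&
 2\R^6\oplus(\C^4\otimes\C^2)\\
\hline
9&\SU n&2\C^n,\ n\geq3&\U{n-2}&\U2&2\C^2\\
10&\Spin9&2\R^{16}&\SU3&\U2&2\C^2\\
11&\SU4&2\R^6\oplus\C^4&\U1&\U2\times\SU2&2\R^4\oplus\C^2\\
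12&\Spin9&2\R^9\oplus\R^{16}&\SU3&\U2&2\R^3\oplus\C^2\\
13&\Spin{10}&\R^{10}\oplus\C^{16}&\SU3&\SU2^2\times\U1&
 \R^4\oplus\C^2_+\oplus\C^2_-\\
\hline
\end{array}\]
\begin{center}
Table 2. In row 2, $l=\lceil n/2\rceil$ and $k=\lfloor n/2\rfloor$. In rows 4
and 5, each of $\R^4$, $\R^4_\pm$\\ is acted on by a different pair of factors.
In row 13, $\C^2_\pm$ are the half-spin modules.
\end{center}}

\subsection{Factors that carry no bad wall}

\begin{lem}\label{lem:IV}
Suppose that $G_1$ is in class {\em(IV)} and that $G_1^+$ is a normal
subgroup of $G$. Then no bad wall has $\Lk_s\subset\Lg_1$.
\end{lem}

\Pf Let $K=G_q$ be such a wall, and take $H_1=H\cap G_1^+$. The group
$K\cap G_1^+$ is transitive on the unit sphere of $S$ with isotropy group
$H_1$, and $\dim S^{H_1}\geq2$. So the isotropy algebra $(\Lw_1)_q$ acts on
$S^{H_1}$ as $\mathfrak u(1)$ on $\C$ or as $\mathfrak{sp}(1)$ on $\Q$. Taking
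$H_1$-fixed vectors in~(\ref{eq:slice}), we find that up to trivial summands
$V_1^{H_1}\cong\Lw_1/(\Lw_1)_q\oplus S^{H_1}$. For a nonzero $X\in(\Lw_1)_q$
this gives
\[ \mathrm{rank}(X|V_1^{H_1})-\mathrm{rank}(\mathrm{ad}_X|\Lw_1)=2. \]
But in each row of Table~1 this difference is at least $4$ for all
$X\neq0$. \EPf

\begin{lem}\label{lem:III}
Suppose that $G_1$ is in class {\em(III)} and is normal in $G$. Then no bad
wall has $\Lk_s\subset\Lg_1$ with $2-2h^\vee(\Lk_s)$ equal to the excess
of~$\Lg_1$.
\end{lem}

\Pf Let $K=G_q$ be such a wall. Then $\Lk_s=\mathfrak{su}(2)$ and $S=\Q$.
By~(\ref{eq:slice}), $j_{\Lk_s}(V)-j_{\Lk_s}(\Lg_1)=-2$ is the excess of
$\Lg_1$, so $\Lk_s$ has Dynkin index one, that is, it belongs to a long root.
Hence $K_s$ fixes a point whose isotropy algebra in $\Lg_1$ is $\Lg_2$ as
above. The normal space at $q$ to the orbit of the centralizer of $K_s$ in
$V^{K_s}$ is $\nu_q^K$, so this space meets all such orbits. We can therefore
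take that point to be some $x\in\nu_q^K\subset\Sigma$. Then $q\in\nu_x$, and
$K$ is a wall of the descendant at $x$.

Passing to this descendant, we may assume that $G_1=\G$ and
$V_1=\mathrm{Hom}(\R^3,\R^7)$. The group $G$ acts on $V_1$ through
$\G\times\OG3$. Let $\rho:G\to\OG3$ be the projection and $\Gamma=\rho(H)$.
The group $H$ fixes a generic $y\in V_1$. So $\Gamma$ preserves the Gram
matrix $Q(y)=y^*y$ and the nonzero number
$\varphi(y)=\langle y_1\times y_2,y_3\rangle$, and lies in a Klein four-group
in $\SO3$. Moreover $H$ acts on $V_1$ through $\Gamma$, since $\G$ acts freely
at $y$.

\emph{Case 1: $|\Gamma|=4$.} The image of $H$ in $\G$ is abelian and lies in
the normalizer $\SO4=\SP1\cdot K_s$ of $K_s$. The $V_1$-component of $q$ has
rank at least two, since otherwise $\Lk_s$ would not be an ideal of
$\Lk\cap\Lg_2$. It is $H$-equivariant, so $\Gamma$ acts faithfully on
$(\R^7)^{K_s}\cong\mathfrak{sp}(1)$. Thus the $\SP1$-components of two
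generators anticommute, and hence so do their $K_s$-components. Therefore
$\Lk_s^H=0$ and $\beta(K)=1$, a contradiction.

\emph{Case 2: $|\Gamma|\leq2$.} Let $L=G_z$ be any wall with
$\rho(\mathfrak l)\neq0$, and let $y$ now be the $V_1$-component of $z$. We claim
that $y$ has rank three. Otherwise the normal subgroup $L\cap\G$ is $\SU2$,
$\SU3$ or $\G$, and $S_z$ is $\Q$, $2\C^3$ or $3\R^7$ respectively. Only the
first case is compatible with the transitivity of $L$ on the sphere. In that
case $\mathfrak l=\mathfrak{su}(2)+\Lh$ and $\rho(\mathfrak l)=0$. This proves
the claim.

So $Q$ is a submersion at $z$, and the $L$-module
$S^2\R^3/[\mathfrak{so}(3),Q(y)]$ is a quotient of $\nu_z$. It contains the
plane of weight two for any circle in $\rho(L)$. Hence its nontrivial part is
isomorphic to $S_z$. As $\SO3$ is not transitive on the sphere of
$S^2_0\R^3$, it follows that $\rho(L^0)$ is a circle and that $S_z$ is this
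plane. An element of $L^0$ lying over the rotation by $\pi$ acts trivially on
$S_z$, so this rotation belongs to $\Gamma$.

Suppose that $|\Gamma|=2$. Then $\rho(\Lm)$ commutes with $\Gamma$ by
Lemma~\ref{lem:span}. So does $\rho(\Ln)$, and hence $\rho(\Lg)$. At a generic
point of $\Sigma$ the normal space is fixed by $H$ and $Q$ is a submersion.
So $\Gamma$ acts trivially on $S^2\R^3$, which is absurd.

Thus $\Gamma=1$, there is no such wall $L$, and $\rho(\Lm)=0$. At a regular
$p\in\Sigma$, the gradient of any $\G$-invariant polynomial on $V_1$ is then
orthogonal to $\Lm p$, so it lies in $\Sigma$. Applied to the entries of $Q$,
this shows that $\Sigma\cap V_1=\mathrm{Hom}(\R^3,P)$ for some
$P\subset\R^7$. Applied to $\varphi$, it shows that $P$ is closed under the
cross product. Since $P$ contains a generic triple, $P=\R^7$. Hence
$\Lg_2\subset\Ln$ and $\alpha(K)=4$, a contradiction. \EPf

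\section{Proof of the main theorem}\label{sec:proof}

\subsection{A minimal counterexample}\label{subsec:min}

Suppose that Theorem~\ref{thm:main} fails, and take a counterexample with
$\dim V$ minimal. The groups $G$ and $G^0$ have the same minimal sections, and
the maximal group of $G^0$ lies in $\hat G$. So we may assume that $G=\hat G$
and that the orbits are connected. Let $\Sigma$ be a minimal section, so that
$D\neq0$. It is the minimal section through each of its regular points.

The orbits are not products with respect to a proper decomposition of $V$.
Otherwise $G$ would be the product of the maximal groups of the summands, to
which the theorem applies.

Nor is $(G,V)$ polar. If it were, it would be irreducible by
\cite[Theorem~4]{D}. The case of cohomogeneity one is trivial. In the other
cases $G$ contains the isotropy group of the full isometry group of an
irreducible symmetric space of noncompact type and rank at least two, with
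$\Sigma$ a Cartan subspace. Consider the isometries that fix $\Sigma$
pointwise. They preserve each root space $V_\lambda$. If $a\in\Sigma$ is
integral on the roots, then $\exp(\pi i\,\mathrm{ad}_a)$ is one of them and
acts on $V_\lambda$ by $(-1)^{\lambda(a)}$. An indivisible root is conjugate
to a simple root, so its root space has no fixed vector. Divisible roots occur
only for the duals of quaternionic Grassmannians and for Hermitian spaces. In
the first case the principal isotropy group acts on their root spaces as
$\SO3$. In the second case these root spaces span $J\Sigma$, where $J$ is the
complex structure, and the antiholomorphic involution given by a Chevalley
basis fixes $\Sigma$ and is $-1$ on $J\Sigma$. So $D=0$ in all cases.

The spaces $\Sigma/N$ and $V/G$ are isometric~\cite[\S2.3]{GL1}. Panelli and
Pomrehn proved that if a representation has the orbit space of a nonpolar
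indecomposable representation of a connected group, then its identity
component acts indecomposably~\cite[Proposition~1.5]{PP}. Therefore
\begin{equation}\label{eq:nofix}
\mbox{$N^0$ fixes no nonzero vector of $\Sigma$.}
\end{equation}

Let $G_1\neq1$ be a closed connected normal subgroup of $G^0$, and write
$V=V_1\oplus V_2$ with $V_2=V^{G_1}$. Then $(G_1,V_1)$ is not polar. For
otherwise the connected group $G^0$ would act trivially on the Weyl chamber
$V_1/G_1$, and $(G,V)$ would be polar or a product. Also, any connected
subgroup of $\OG{V_1}$ with the orbits of $G_1$ lies in $G^0$, so it normalizes
$G_1$. Thus \emph{no simple factor is in class} (I).

Finally, $G$ normalizes every simple factor $G_1$ of negative excess. Indeed
$G$ preserves $V_1$, so a different conjugate of $G_1$ would lie in the
centralizer of $G_1$ in $\OG{V_1}$. By dimension this is possible only for
$\SP n$ on $n\Q^n$, and then the product of the two conjugates is polar on
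$V_1$. It follows that $G_1^+$ is also a normal subgroup of $G$.

\subsection{Quaternionic factors}

In this section we exclude class (II).

\begin{prop}\label{prop:sp}
No simple factor is $\SP n$ acting on $k\Q^n$ with $2\leq k\leq n$.
\end{prop}

\Pf Let $G_1$ be such a factor, and view $V_1$ as the space of quaternionic
$n\times k$ matrices. An element $g\in G$ acts on it by
$x\mapsto g_1xg_2^{-1}$ with $g_2\in\SP k$. The map
\[ \pi:V\to V'=\mathrm{Herm}_k(\Q)\oplus V_2,\qquad\pi(x,v)=(x^*x,v), \]
is equivariant, and its fibers are the $G_1$-orbits. Take a generic point
$p=(ua,v)$ of $\Sigma$, where $u^*u=1$ and $a$ is positive Hermitian with
distinct eigenvalues. The gradients of the invariants $\mathrm{tr}(x^*x)^i$
show that $\Sigma$ contains $u\phi(a)$ for every real function $\phi$. So $H$
fixes $u$. As $H\supset\SP{n-k}$, we get $V_1^H=u\mathcal B$, where
$\mathcal B$ is the $*$-algebra of $k\times k$ matrices commuting with $g_2$
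for all $g\in H$. Let $\mathcal J$ be its Hermitian part.

\emph{Step 1: $u\mathcal J\oplus V_2^H\subset\Sigma$.}
Let $G'$ be the maximal group of $(G,V')$ and $H'=G'_{\pi(p)}$. An element of
$G'$ that acts on $\mathrm{Herm}_k(\Q)$ through $\SP k$ lifts to an orthogonal
map of $V$ preserving all orbits, that is, to an element of $G$. If it lies in
$H'$, the lift can be taken in $H$.

Suppose first that $(V')^{H'}=(V')^H$. This holds if $k\geq3$, because $G'$
preserves the traces of powers and so acts by Jordan automorphisms, all of
which come from $\SP k$. Let $\iota:V'\to V$ be the isometric embedding
$\iota(b,w)=(ub,w)$. The orthogonal projection onto $\iota V'$ preserves
$\Sigma$, because $u\,\mathrm{Herm}_k(\Q)$ is an eigenspace of the Hessian of
$\mathrm{tr}(x^*x)^2$ at $u$. For an invariant polynomial $f'$ on $V'$, the
function $f(x,w)=f'(\sqrt{x^*x},w)$ is invariant and smooth near $Gp$, and
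$f\circ\iota=f'$ near $(a,v)$. Hence $\iota^{-1}\Sigma$ satisfies (A1) in
$V'$. It contains $(a,v)$, a regular point with isotropy group $H'$. Since
$\dim V'<\dim V$, it contains $(V')^{H'}=\mathcal J\oplus V_2^H$, as required.

Now let $k=2$, and let $\R^5$ be the space of traceless Hermitian matrices.
Let $e$ be one of the two spectral projections of $a$. The fixed point set of
$(G_1)_{ue}=\SP{n-1}$ is
\[ V''=ue\,\mathrm M_2(\Q)\oplus V_2\cong\Q^2\oplus V_2. \]
Here $\pi$, followed by removal of the trace, is a surjection
$V''\to\R^5\oplus V_2$ whose fibers are the orbits of the Hopf action of
$\SP1$. The preimages of the $G$-orbits are the orbits of the product of
$\SP1$ with the factor of $G^0$ complementary to $G_1$. Let $G''$ be the
maximal group of this action. Its invariants are restrictions of
$G$-invariants, so $\Sigma\cap V''$ satisfies (A1) for $G''$. For suitable
$c>0$, the point $p''=(cue,v)\in\Sigma$ has the same image in $\R^5\oplus V_2$
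as $p$, up to the sign of the first component. So it is regular. Since
$\dim V''<\dim V$, the fixed point set of $G''_{p''}$ lies in $\Sigma$.

Suppose that $G''$ normalizes $\SP1$. Then it acts on $\Q^2$ through
$\SP1\SP2$. By the lifting remark above, and because $\SP1$ acts freely at
$p''$, each element of $G''_{p''}$ is the restriction of an element of $H$.
Hence $ue\mathcal B\oplus V_2^H\subset\Sigma$. The same holds with $1-e$ in
place of $e$, so $D=0$, a contradiction.

Therefore the ideal $\La\subset\mathfrak{so}(8)$ of $\Lg''$ acting trivially
on $V_2$ contains $\mathfrak{sp}(1)$ and a different $G''$-conjugate of it.
We have
$\mathfrak{so}(8)=\mathfrak{sp}(1)\oplus\mathfrak{sp}(2)\oplus
(\mathfrak{sp}(1)\otimes\R^5)$. If $\La$ is not contained in the first two
summands, it contains $\mathfrak{sp}(1)\otimes\ell$ for some $\ell\neq0$. This
and $\mathfrak{sp}(1)$ generate a group with orbits
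$S^3\times S^3\subset\Q\oplus\Q$, which are the preimages of the orbits of
$\SO4$ in $\R^5$. Otherwise both conjugates are ideals of $\La$. The second
then lies in $\mathfrak{sp}(2)$ and acts as two copies of $\Q$, so it is the
standard $\mathfrak{so}(3)\subset\mathfrak{so}(5)$. In either case $G'$
contains a standard $\OG3$ acting on $\R^5$ alone, and $H'$ contains an
$\OG2$. The image of $H$ consists of the elements of $H'$ with determinant one
on $\R^5$. Since $\OG2$ and $\SO2$ have the same fixed vectors,
$(V')^{H'}=(V')^H$. This completes Step~1.

\emph{Step 2: $\Lm^H\subset\Lg_1+\Lh$.}
By Step~1, $D\subset V_1$ and $u^*d$ is skew-Hermitian for all $d\in D$. By
continuity this holds for the polar decomposition $x=ua$ of every injective
$x\in\Sigma\cap V_1$. Let $K$ be a deficient wall, at the point $(x,w)$, and
let $0\neq d\in S\cap D$. Suppose that $x$ is injective. As $d\perp\Lg_1x$, we
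have $d=xb$ with $b$ Hermitian. Then $ab+ba=0$, and so $b=0$, which is absurd.
Thus $\ker x\neq0$. The space $\mathrm{Hom}(\ker x,(\mathrm{im}\,x)^\perp)$ is
a $K$-submodule of $S$, so it equals $S$. As $K$ preserves ranks, $\ker x$ is
a quaternionic line. Hence $K\cap G_1$ is transitive on the unit sphere of
$S$, and $\Lk\subset\Lg_1+\Lh$. Now apply Lemma~\ref{lem:span}.

\emph{Step 3.}
Let $(x,w)\in\Sigma$ be regular and $b\in\mathcal J$. The vector $xb$ is fixed
by $H$ and orthogonal to $\Lg_1x$, which contains $D$ by Step~2. So
$xb\in\Sigma$. By density this holds for all $x\in\Sigma\cap V_1$. Since
$D\neq0$, it follows that $\mathcal J$ does not generate the algebra
$\mathcal B$. But $\mathcal B$ is a sum of matrix algebras
$\mathrm M_r(\mathbf F)$, and for $r\geq2$ these are generated by their
Hermitian elements. So some summand is a division algebra $\mathbf Fe$, with
unit $e$.

For imaginary $\lambda\in\mathbf Fe$, the element $u\lambda u^*\in\Lg_1$ maps
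$ub$ to $u\lambda b$. Consider the orthogonal complement of
$u\,\mathrm{Im}(\mathbf F)e$ in $\Sigma$. It contains $p$, because
$a\in\mathcal J$. At its generic points the component in $u\mathbf Fe$ is a
nonzero real multiple of $ue$, so $u\,\mathrm{Im}(\mathbf F)e$ is tangent to
the orbit. Hence this subspace satisfies (A1), and by minimality it is
$\Sigma$. Thus $\{x\in\Sigma\cap V_1:xe=x\}=\R ue$. The group $N^0$ acts on
$\mathcal B$ by automorphisms, so it fixes $e$ and preserves this line. This
contradicts~(\ref{eq:nofix}). \EPf

We shall use the following description of $\U2\subset\SP2$. Its image in
$\SO5$ is $\SO2\times\SO3$, and the stabilizer in $\SP2$ of the splitting
$\R^5=\R^2\oplus\R^3$ is $\U2\cup\U2\,\mathbf j$, where $\mathbf j$ is the
usual quaternion.

\begin{prop}\label{prop:su4}
No simple factor is $\SU4$ acting on $\R^6\oplus2\C^4$.
\end{prop}

\Pf Suppose there is one. Write $V=\R^6\oplus V'$ with $V'=2\C^4\oplus V_2$,
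and take a generic $p=(r,p')\in\Sigma$. The group $G_r$ has connected orbits
in $V'$, because $Gr=S^5$ is simply connected. Its identity component acts on
$2\C^4=\mathrm M_2(\Q)$ within $\SP2\times\U2$. Let $G'$ be the maximal group
of $(G_r,V')$.

Let $g\in G'$. It preserves the orbits of $\SP2\SP2$ on $\mathrm M_2(\Q)$. By
Simons' theorem~\cite{Si}, no larger connected group has these orbits. So $g$
normalizes $\SP2\SP2$ and acts as $x\mapsto axb$ or $x\mapsto ax^*b$. It also
preserves the length of the $\R^2$-component of $x^*x$. This function is left
invariant but not right invariant, which rules out the second form and gives
$b\in\U2\cup\U2\,\mathbf j$. Right multiplication by $\U2$ commutes with
$\SU4$. Right multiplication by $\mathbf j$ normalizes $\SU4$ and centralizes
$\SP2$, and the resulting automorphism is realized on $\R^6$ by a map fixing
$r$. Hence $g$ extends to an orthogonal map of $V$ that normalizes $\SU4$ and
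fixes $r$. As $\R r\oplus V'$ meets all $\SU4$-orbits, the extension preserves
all $G$-orbits, so it belongs to $G$.

Thus $G'_{p'}$ is the image of $H$. By Lemma~\ref{lem:slice} and the
minimality of $\dim V$, we get $(V')^H\subset\Sigma$, that is,
$D\subset\R^6$. For a deficient wall, $S$ is irreducible and meets $D$, so
$S\subset\R^6$. By Lemma~\ref{lem:sphere}, $S=\R^6$. The value $\beta=4$
occurs only when $\dim S$ is divisible by four, so $\alpha=1$. Then
$\Sigma\cap\R^6$ is a line, contrary to~(\ref{eq:nofix}). \EPf

\subsection{Removing the bad walls}

Let $G_1,\ldots,G_r$ be the simple factors in class (V), where possibly $r=0$.
Let $V_i$ be the orthogonal complement of $V^{G_i}$, let $H_i=H\cap G_i^+$,
and let $W_i$ be as in Table~2.

Any other simple factor that acts nontrivially on $V_i$ does so through the
centralizer of $G_i$. It is therefore a subgroup of $\U k$ in row~1 or~9
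(where $k=2$), or $\SO3$ in row~6. In the first case its index on $V_i^{H_i}$
is at least $2k\geq2h^\vee$, and in the second case $V_i^{H_i}$ contains five
copies of its adjoint representation. So it has nonnegative excess already on
$V_i^{H_i}$. In particular the $V_i$ are mutually orthogonal. Put
\[ H_*=H_1\times\cdots\times H_r,\qquad V_*=V^{H_*},\qquad G_*=N_G(H_*). \]
Then $N\subset G_*$, and $\Lg_*p=(\Lg p)^{H_*}$ for $p\in\Sigma$. Hence
$\Sigma$ is admissible for $(G_*,V_*)$, with the same $H$, $N$ and $D$.

\begin{lem}\label{lem:nobad}
The triple $(G_*,V_*,\Sigma)$ has no bad wall.
\end{lem}

\Pf Otherwise Proposition~\ref{prop:bad} gives a bad wall for which $\Lk_s$
lies in a simple ideal of $\Lg_*$ with excess $2-2h^\vee(\Lk_s)$ on $V_*$. The
last two columns of Table~2 show that the simple factors of each $W_i$ have
nonnegative excess. By this and the remark above, our ideal is an ideal of
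$\Lg$ acting trivially on all the $V_i$. So its representation on $V_*$ is the
same as on $V$, up to a trivial summand. Classes (I) and (II) have been
excluded, so it is in class (III) or (IV). This contradicts
Lemma~\ref{lem:III} or Lemma~\ref{lem:IV}. \EPf

By~(\ref{eq:nofix}) and Theorem~\ref{thm:refl}, the reflection $\sigma$ of
$V_*$ with $(-1)$-eigenspace $D$ normalizes the image of $G_*^0$ and preserves
its orbits. In particular it preserves all its invariant subspaces and
invariant polynomials.

\subsection{Lifting the reflection}

\begin{lem}\label{lem:lift}
The restriction of $\sigma$ to $V_i^{H_i}$ extends to an orthogonal map of
$V_i$ that normalizes $G_i$.
\end{lem}

\Pf First, $\sigma$ normalizes each simple factor of $W_i$. Indeed, it maps
such a factor to an isomorphic simple factor of $G_*^0$ with the same fixed
point set in $V_*$. By Table~2, the only other candidate is a factor $\SU k$
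of the centralizer in row~1 or~9, acting trivially on $V_i^\perp$. But then
$\SU n\times\SU k$ would be a normal subgroup of $G^0$ that is polar on $V_i$,
and this was excluded in Section~\ref{subsec:min}.

Let $\mathcal N$ be the group of orthogonal maps of $V_i$ that normalize
$G_i$ and $H_i$. We must show that $\sigma$ is induced by $\mathcal N$. This
group induces $W_i$, and it contains the centralizer of $G_i$. If $V_i$ has
summands of complex type, then complex conjugation, composed with an element
of $G_i^+$, gives an element $\kappa\in\mathcal N$ that is antilinear on them.
Let $W$ be the semisimple part of $W_i$.

\emph{Rows 1--8.} The irreducible summands of $(W,V_i^{H_i})$ correspond to
those of $(G_i,V_i)$, with the same types and multiplicities. So $W$ and $G_i$
have the same centralizer. The automorphism of $W$ defined by $\sigma$
preserves each simple factor and the class of each summand. Hence it is inner,
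or, in rows 1, 2 and~8, it may be the product of an inner automorphism and the
one defined by $\kappa$. So $\sigma$ is induced by $\mathcal N$.

In the remaining rows $W$ is a product of copies of $\SU2$. After multiplying
$\sigma$ by an element of $W$, we may assume that it centralizes $W$. We
identify each $\C^2$ with $\Q$, so that $\SU2$ acts on the left and the
complex scalars act on the right. In rows 9--12, right multiplication by
$\mathbf j$ on these summands is induced by an element of $\mathcal N$
centralizing $W$. It comes from $\kappa$ in rows 9 and~11, and from an element
of $\Spin9$ inducing the outer automorphism of $\SU3$ in rows 10 and~12.

\emph{Row 9.} Here $\sigma$ is right multiplication on $\Q^2$ by some
$b\in\SP2$, and $G_*^0$ acts within $\SP1\times\U2$. So $b$ preserves the
splitting $\R^5=\R^2\oplus\R^3$. Hence $b\in\U2\cup\U2\,\mathbf j$, and $\U2$
is the centralizer of $G_i$.

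\emph{Row 10.} Now $G_*^0$ acts within $\SP1\times\U1\times\SO2$, so $b$
preserves each summand of $\R^5=\R^2\oplus\R^2\oplus\R$. The stabilizer of
these summands in $\SP2$ is generated by $\U1$, $\mathbf j$ and $\OG2$, and
$\OG2$ is the centralizer of $G_i$.

\emph{Rows 11 and 12.} On the first summand $\sigma$ lies in the centralizer
$\OG2$ of $G_i$. On $\C^2$ it normalizes $\U2$, so it is right multiplication
by an element of $\U1\cup\U1\,\mathbf j$.

\emph{Row 13.} On $\R^4$ we have $\sigma=\pm1$, and on each of $\C^2_\pm$ it
is right multiplication by an element of $\U1\cup\U1\,\mathbf j$. For
$(x,y,z)\in\R^4\oplus\C^2_+\oplus\C^2_-=\Q^3$, the polynomial
$\langle x\,y\mathbf i\bar y,\,z\mathbf i\bar z\,x\rangle$ is
$G_*^0$-invariant. So $\sigma$ is linear on both of $\C^2_\pm$ or antilinear
on both. We can choose $\kappa$ to act on $\R^{10}=\R^4\oplus\C^3$ as the
identity on $\R^4$ and as conjugation on $\C^3$. It then centralizes $W$ and
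reduces us to the linear case. Finally, the center of $W_i$ acts on $\C^2_\pm$
with opposite weights, and the scalars of $\C^{16}$ act with equal weights.
Together they generate $\U1\times\U1$. \EPf

\textit{Proof of Theorem~\ref{thm:main}.}
Let $\tau\in\OG V$ be given by Lemma~\ref{lem:lift} on each $V_i$, and by
$\sigma$ on the orthogonal complement of their sum, which lies in $V_*$. Then
$\tau$ normalizes $G_1\cdots G_r$ and agrees with $\sigma$ on $V_*$. Every
point of $V$ is of the form $gx$ with $g\in G_1\cdots G_r$ and $x\in V_*$, and
\[ \tau(gx)=(\tau g\tau^{-1})\,\sigma x\in Gx. \]
So $\tau\in\hat G=G$. Since $\tau$ fixes $\Sigma$, it belongs to $H$, and
therefore it fixes $D$. But $\tau=-1$ on $D$. Hence $D=0$, and there is no
counterexample. \EPf

\textit{Proof of Corollaries~\ref{cor:copol} and~\ref{cor:trees}.}
Put $H=\hat G_p$. The complement of $\nu_p$ in $V^H$ is the tangent space to
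the orbit of $N_{\hat G}(H)/H$, which gives the formula for the copolarity.
Moreover $V^H\neq V$ if and only if $H\neq1$, and $\hat G$ contains every
subgroup of $\OG V$ with the orbits of $G$. This proves
Corollary~\ref{cor:copol}.

If $f$ is homogeneous of degree $r+1$, then $d^r(\nabla f)$ is constant and
$r!\,\nabla f(y)=d^r(\nabla f)(y,\ldots,y)$. So the space of values at $p$ of
the elements of $\mathcal T$ satisfies (A1). It contains $p$ and lies in
$V^H$, so it equals $V^H$ by the theorem. Choose $F_1,\ldots,F_m\in\mathcal T$
whose values at $p$ form a basis. Their values at a generic $x$ then form a
basis of the fixed point set of $\hat G_x$. Hence every equivariant polynomial
map $F$ is a combination of the $F_i$. By Cramer's rule, the coefficients are
rational in the invariants $\langle F_i,F_j\rangle$ and $\langle F,F_i\rangle$.
\EPf

\bigskip
\textbf{Final questions}
\begin{enumerate}
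\item Can Corollary~\ref{cor:trees} be proved by invariant theory alone? This
would give a proof of Theorem~\ref{thm:main} that uses no lists.
\item For which compact symmetric spaces is every minimal section of an
isometric action a component of the fixed point set of a group of isometries
that preserve all the orbits?
\end{enumerate}

\end{document}
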